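\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{iproposition}[itheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\para}[1]{\par\medskip\refstepcounter{lemma}%
  \noindent{\bf\thelemma. #1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}\ }
\numberwithin{equation}{lemma}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Rat}{\mathrm{RatCurves}^{\mathrm n}}
\DeclareMathOperator{\Sym}{Sym}

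\title{Vector fields and the numerical characterisation of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the projective space and the smooth quadric are
the only Fano $n$-folds without rational curves of anticanonical degree less
than $n$. The characterisation of the projective space by Cho, Miyaoka and
Shepherd-Barron is not assumed, and is reproved along the way.
\end{abstract}

\maketitle

\section*{Introduction}

There are two classical ways to measure the positivity of the anticanonical
bundle of a Fano manifold. One can ask by which integers it is divisible in
the Picard group, or how small its degree on a rational curve can be. For the
first question the extremal cases were found by Kobayashi and Ochiai.

\begin{itheorem}[\cite{KO73}] \label{t:KO}
Let $H$ be an ample line bundle on a projective manifold $X$ of dimension $n$,
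with $H^{\otimes d} \simeq K_X^{-1}$. If $d=n+1$, then $X$ is isomorphic to
$\PP^n$. If $d=n$, then $X$ is isomorphic to the smooth quadric
$\Q^n \subset \PP^{n+1}$.
\end{itheorem}

The second question has the same extremal cases, but this was established much
later. Our purpose is to give a simple proof of this fact.

\begin{itheorem} \label{t:main}
Let $X$ be a Fano manifold of dimension $n$ on which every rational curve $C$
satisfies
$$
-K_X \cdot C \geq n.
$$
Then $X$ is isomorphic to $\PP^n$ or to $\Q^n$.
\end{itheorem}

The case where all degrees are at least $n+1$ is due to Cho, Miyaoka and
Shepherd-Barron \cite{CMS02}, see also \cite{Keb02b}. The full statement was
formulated by Miyaoka \cite{Miy04}, and Hwang \cite{Hwa13} obtained it when the
variety of minimal rational tangents (VMRT) at a general point is smooth.
Dedieu and H\"oring \cite{DH17} pointed out a gap in Miyaoka's argument and
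gave a complete proof. They study rational curves of degree $2n$ and their
degenerations in order to show that the VMRT has degree at most two. Their
proof relies on \cite{CMS02}, on the finiteness and the birationality of the
tangent map \cite{Keb02a, HM04}, on results about linear VMRTs
\cite{Ara06, Hwa07}, on Mok's recognition theorem \cite{Mok08}, and on
classification in dimension at most three.

The proof below needs none of these results, apart from the classification of
minimal rational surfaces for $n=2$. It involves only curves of degree at most
$n+1$, which do not degenerate. Besides Theorem~\ref{t:KO}, we use the cone
theorem, the basic facts on rational curves listed in \S\ref{s:facts}, purity
of the branch locus, and Kodaira vanishing.

\subsection*{Outline of the proof}

Let $\K$ be a family of rational curves of degree $d \in \{n,n+1\}$ on $X$.
The key statement is a weak form of two familiar facts: two points of $\PP^n$
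lie on a unique line, and a general point of $\Q^n$ lies on a unique line
meeting a given line.

\begin{iproposition} \label{p:birational}
In the situation of Theorem~\ref{t:main}, suppose that $n \geq 3$. Then there
is a $\PP^1$-bundle $Y \to Z$ of members of $\K$, with a section $\sigma$,
such that the evaluation map $e: Y \to X$ is birational and
\begin{enumerate}
\item if $d=n+1$, the map $e \circ \sigma$ is constant;
\item if $d=n$, the map $e \circ \sigma$ factors through the normalisation of
a member of $\K$.
\end{enumerate}
\end{iproposition}

It follows at once that $K_X$ is divisible by $d$, so Theorem~\ref{t:KO}
applies.

Let us explain the idea for $d=n$. Along a general member $l$ of $\K$ the
bundle $\Omega_X$ has a non-zero section $\alpha$, unique up to a scalar. If
another member $l'$ meets $l$ at a point $p$, then $\alpha$ restricts to a
cotangent vector of $l'$ at $p$. On $\PP^1$, a cotangent vector at $p$ is the
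same thing as a vector field with a double zero at $p$. Thus the curves meeting
$l$ carry a natural vector field, which we view as a multivalued vector field
on $X$. It has no poles, and we show that this forces it to be single-valued
(Lemmas~\ref{l:descent} and~\ref{l:cone}). The curves meeting $l$ are its
integral curves, so only one of them passes through a general point. For
$d=n+1$ the argument is the same, with a symmetric tensor in place of the
vector field.

The descent of multivalued vector fields by means of minimal rational curves is
an idea of Hwang and Mok \cite{HM01, HM03, HM04}. Their theorem was recently
applied by Hu, Liu and Wan \cite{HLW26a, HLW26b} to construct vector fields on
contact Fano manifolds from incidence varieties of rational curves. We prove
directly the version that we need; Remark~\ref{r:compare} gives more detailed
attributions.

\section{Notation and conventions}

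The base field is $\C$, and varieties are irreducible and reduced. The
\emph{degree} of a curve $C$ in a projective manifold $X$ of dimension $n$ is
$-K_X \cdot C$. A rational curve of degree $d$ with normalisation
$f: \PP^1 \to X$ is \emph{free} if $f^*T_X$ is globally generated, and
\emph{standard} if
$$
f^*T_X \simeq \sO(2) \oplus \sO(1)^{\oplus d-2} \oplus \sO^{\oplus n+1-d}.
$$
In the latter case $f$ is an immersion.

\para{Families of rational curves.} \label{s:facts}
Let $\K$ be a \emph{proper} irreducible component of the normalised space of
rational curves $\Rat(X)$ \cite[II.2.11]{Kol96}, and let $d$ be the degree of
its members. We write $\U \to \K$ for the universal $\PP^1$-bundle,
$\ev: \U \to X$ for the evaluation map, and $\K_x := \ev^{-1}(x)$. A point of
$\U$ is thus a member of $\K$ together with a point of its normalisation. We
use the following facts.
\begin{enumerate}
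\item \label{f:dim}
One has $\dim \K \geq n+d-3$ \cite[II.1.2, II.2.15]{Kol96}.
\item \label{f:bb}
(Bend-and-break.) Only finitely many members of $\K$ pass through two distinct
points of $X$ \cite[Prop.3.2]{Deb01}.
\item \label{f:free}
The deformations of a free curve are unobstructed, also when the image of one
point is prescribed. A free member is represented by a single point of $\K$,
at which $\K$ is smooth of dimension $n+d-3$, and $\ev$ is smooth along the
corresponding fibre \cite[II.1.7, II.2.15, II.3.5]{Kol96}.
\item \label{f:standard}
If $\ev$ is surjective, then all members through a general point of $X$ are
free, and a general member is standard \cite[II.3.11, IV.2.9]{Kol96}.
\end{enumerate}

\para{Tangent spaces.} \label{s:tangent}
Let $u \in \U$ lie on a standard curve $f: \PP^1 \to X$, and set $x=\ev(u)$.
We denote by
$$
T_u \subset T^+_u \subset T_{X,x}
$$
the fibres at $u$ of the subbundles $\sO(2)$ and
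$\sO(2) \oplus \sO(1)^{\oplus d-2}$ of $f^*T_X$. The line $T_u$ is the tangent
direction of the curve. If $d=n$, then $f^*\Omega_X$ has a non-zero section,
unique up to a scalar, and its kernel at $u$ is the hyperplane $T_u^+$. We call
it the \emph{conormal form} of the curve.

The first order deformations of $f$ that keep $u$ at $x$ are the sections of
$f^*T_X$ vanishing at $u$. Their derivatives at $u$ fill out $T^+_u$, and their
values at any other point $u'$ fill out $T^+_{u'}$. Suppose now that $\ev$ is
surjective and $x$ is general, and let $Z$ be an irreducible component of
$\K_x$. Then $Z$ is smooth of dimension $d-2$, its general member is standard,
and generic smoothness gives the following (cf.\ \cite[\S 1]{Hwa01}).
\begin{enumerate}
\item \label{t:cone}
The closure $V \subset T_{X,x}$ of the union of the lines $T_u$, $u \in Z$, is
a cone of dimension $d-1$. For general $u$, its tangent space along $T_u$ is
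$T^+_u$, and the map $u \mapsto T_u$ from $Z$ to the projectivisation of $V$ is
\'etale at $u$.
\item \label{t:locus}
The members of $Z$ sweep out a variety of dimension $d-1$. If $u'$ is a general
point of a general member, the tangent space of this variety at $\ev(u')$ is
$T^+_{u'}$.
\end{enumerate}

\section{Preliminaries on multivalued sections}

This section contains the descent statement announced in the introduction.

\begin{definition} \label{d:separated}
A vector bundle $E$ on a projective manifold $X$ is \emph{separated by rational
curves} if the following holds for general $x \in X$. Given finitely many
non-zero vectors $\eta_i \in E_x$, there are a non-constant morphism
$f: \PP^1 \to X$ with $f(0)=x$ and a section $\beta \in H^0(\PP^1, f^*E^\vee)$
such that $\beta(0)$ vanishes on none of the $\eta_i$.
\end{definition}

\begin{lemma} \label{l:descent}
Let $X$ be a Fano manifold of Picard number one, and let $E$ be a vector bundle
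on $X$ that is separated by rational curves. Let $e: Y \to X$ be a surjective
morphism from a projective variety. Then every section of $e^*E$ is the
pull-back of a section of $E$.
\end{lemma}

\begin{proof}
A section of $e^*E$ is an $X$-morphism from $Y$ to the total space of $E$. Let
$\Sigma$ be the normalisation of its image. The map $\nu: \Sigma \to X$ is
proper and affine, hence finite. We have to show that its degree $N$ is one,
for then $\nu$ is an isomorphism and the image is the graph of a section
of~$E$.

Over a general point $x$ the map $\nu$ is \'etale, and its fibre consists of
$N$ distinct vectors of $E_x$. Apply Definition~\ref{d:separated} to their
pairwise differences. The section $\beta$ defines a regular function on the
projective curve $\Sigma \times_X \PP^1$. This function is constant on each
connected component, and takes $N$ distinct values on the fibre over $0$. The
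$N$ points of this fibre therefore lie in distinct connected components, and
each of these maps onto $\PP^1$ because $\nu$ is \'etale over $x$. Hence every
point of $f(\PP^1)$ has $N$ distinct preimages in $\Sigma$. In other words,
$f(\PP^1)$ is disjoint from the branch locus of $\nu$.

By purity the branch locus is either empty or a divisor. Since $\rho(X)=1$, a
divisor would meet $f(\PP^1)$. So $\nu$ is \'etale and $\Sigma$ is a Fano
manifold. By Kodaira vanishing,
$1=\chi(\sO_\Sigma)=N \chi(\sO_X)=N$.
\end{proof}

\section{The main construction}

\para{Set-up.} \label{s:setup}
Throughout this section $X$ is as in Theorem~\ref{t:main}, and $n \geq 3$. By
the cone theorem \cite[Thm.6.1]{Deb01}, the space of numerical classes of
curves on $X$ is spanned by rational curves of degree at most $n+1$. Let $\K$
be any irreducible component of $\Rat(X)$ whose members have degree
$d \leq n+1$, so that $d \in \{n,n+1\}$. As $d<2n$, these curves cannot
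degenerate to reducible or non-reduced cycles, so $\K$ is proper
\cite[II.2.2, II.2.14]{Kol96}. By bend-and-break the map
$\U \times_\K \U \to X \times X$ is generically finite onto its image. Hence
$$
2 \dim \ev(\U) \geq \dim \K+2 \geq 2n-1,
$$
and $\ev$ is surjective.

\para{Marked families.} \label{s:marked}
A finite morphism $Z \to \U$ from a normal projective variety defines a
$\PP^1$-bundle
$$
q: Y := Z \times_\K \U \longrightarrow Z
$$
with a tautological section $\sigma$ and an evaluation map $e: Y \to X$. We
call this a \emph{marked family}. We also write $\sigma$ for the divisor
$\sigma(Z)$, and $T_y$, $T^+_y$ for the spaces attached to the image of
$y \in Y$ in $\U$. Set
$$
A := T_{Y/Z}(-\sigma).
$$
This line bundle has degree one on the fibres of $q$. It is trivial on
$\sigma$, because $\sigma^*T_{Y/Z}$ is the normal bundle of $\sigma$. So for
every line bundle $L$ on $Y$ of degree $k$ on the fibres we have
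\begin{equation} \label{e:pic}
L \simeq A^{\otimes k} \otimes q^*\sigma^*L.
\end{equation}

The family is \emph{centred at} $x$ if $Z$ maps into $\K_x$. In this case $e$
has finite fibres over $X \setminus \{x\}$ by bend-and-break, and
\eqref{e:pic} gives
\begin{equation} \label{e:centred}
e^*L \simeq A^{\otimes (L \cdot l)}
\quad \text{for every line bundle $L$ on $X$},
\end{equation}
where $l$ is a member of $\K$. For any $x \in X$, each irreducible component of
$\K_x$ has dimension at least $d-2$. Its normalisation thus defines a family
centred at $x$ with $\dim e(Y) = \dim Y \geq n-1$.

The next lemma and its proof go back to Wi\'sniewski \cite{Wis90}.

\begin{lemma} \label{l:rho}
The Picard number of $X$ is one.
\end{lemma}

\begin{proof}
Let $l_1$ and $l_2$ be rational curves of degree at most $n+1$, and fix
$x \in X$. Applying the above to a family containing $l_i$, we obtain a
subvariety $D_i \ni x$ of dimension at least $n-1$. By \eqref{e:centred} all
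curves in $D_i$ are numerically proportional to $l_i$. Since $n \geq 3$, the
intersection $D_1 \cap D_2$ contains a curve. So $l_1$ and $l_2$ are
proportional.
\end{proof}

We now show that for $d=n$ no component of the VMRT is a cone. In particular no
component is a hyperplane.

\begin{lemma} \label{l:cone}
Suppose that $d=n$. Let $x \in X$ be general, let $Z$ be an irreducible
component of $\K_x$, and let $\eta \in T_{X,x}$ be a non-zero vector. Then
$\eta \notin T^+_u$ for general $u \in Z$.
\end{lemma}

\begin{proof}
Suppose on the contrary that $\eta \in T^+_u$ for all standard $u \in Z$. Let
$e: Y \to X$ be the marked family over $Z$, and $D:=e(Y)$.

\step{Step 1. A transversal curve.}
The divisor $D$ is ample by Lemma~\ref{l:rho}, so it meets every member of
$\K$. Let $D^\circ$ be any dense open subset of its smooth locus. On the open
subset of $\U$ formed by the free curves, $\ev$ is smooth. There the preimage
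of $D$ is a reduced divisor, and the preimage of $D \setminus D^\circ$ has
codimension at least two. So a general member $l'$ of $\K$ meets $D$
transversally at a point $p \in D^\circ$. Taking $D^\circ$ small enough, we can
assume that $p \neq x$ and that $p=e(y)$ for a general point $y \in Y$. Let
$u' \in \K_p$ be the point given by $l'$. By
\S\ref{s:tangent}(\ref{t:locus}), transversality means that
\begin{equation} \label{e:transversal}
T_{u'} \not\subset T^+_y.
\end{equation}
Set $u:=q(y)$, which is a general point of $Z$.

\step{Step 2. A ruled surface carrying a section of $\Omega_X$.}
Let $F$ be a reduced equation of the hypersurface $V \subset T_{X,x}$ of
\S\ref{s:tangent}(\ref{t:cone}). By assumption the derivative
$\partial_\eta F$ vanishes on $V$, so it is zero for degree reasons. Thus $F$
and $dF$ are invariant under translation by $\eta$. Since $\dim V \geq 2$ and
$u$ is general, $T_u + \C\eta$ is a plane. It is contained in $V$, and the
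tangent hyperplane of $V$ is constant along it. By
\S\ref{s:tangent}(\ref{t:cone}) there is therefore a complete curve in $Z$
through $u$ whose general point $b$ satisfies $T^+_b = T^+_u$. Let $B$ be its
normalisation and let $\pi: S \to B$ be the corresponding family centred at
$x$, with section $\sigma$ and evaluation map $g: S \to X$. We lift $u$ and $y$
to $B$ and $S$, and keep their names.

Choose $\alpha_0 \in \Omega_{X,x}$ with kernel $T^+_u$, and view it as a
constant section of $g^*\Omega_X$ over $\sigma$. We claim that it extends to
$S$. All the fibres of $\pi$ are free, so $\mathcal G := g^*\Omega_X(-\sigma)$
has no non-zero section on any fibre. Hence $\pi_*\mathcal G=0$, the sheaf
$R^1\pi_*\mathcal G$ is locally free, and the obstruction to the extension lies
in
$$
H^1(S,\mathcal G) = H^0(B, R^1\pi_*\mathcal G).
$$
It vanishes at a general point $b \in B$, because the conormal form extends
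$\alpha_0$ to the fibre over $b$. So it is zero, and we get a section
$\alpha \in H^0(S, g^*\Omega_X)$. On the fibre over $u$ this section is
non-zero, hence it is the conormal form. By \eqref{e:transversal}, the covector
$\alpha(y)$ does not vanish on $T_{u'}$.

\step{Step 3. The contradiction.}
Choose a point $x' \neq p$ of $l'$ and an irreducible component of $\K_{x'}$
containing $l'$. Let $e': Y' \to X$ be the resulting family centred at $x'$,
let $A'$ be its line bundle as in \S\ref{s:marked}, and let $y' \in Y'$ be a
point over $u'$. Since $\dim S+\dim Y' \geq n+1$ and $X$ is smooth, there is a
complete irreducible curve
$$
\Gamma \subset S \times_X Y'
$$
through $(y,y')$. The natural map $\gamma: \Gamma \to X$ is not constant,
because $g$ and $e'$ have finite fibres over $p$. By \eqref{e:centred} we get
$\deg A'|_\Gamma = \frac{1}{n} \deg \gamma^*K_X^{-1}>0$. On the other hand, the
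differential of $e'$ and the section $\alpha$ give a map
$$
A'|_\Gamma \longrightarrow \gamma^*T_X \longrightarrow \sO_\Gamma .
$$
At $(y,y')$ the first arrow has image $T_{u'}$, so the composition is not zero.
Hence $\deg A'|_\Gamma \leq 0$, a contradiction.
\end{proof}

\para{The construction for $d=n$.} \label{s:quadric}
We set $E:=T_X$. By Lemma~\ref{l:cone} this bundle is separated by rational
curves: one takes for $\beta$ the conormal form of a general member through
$x$.

Let $x \in X$ be general, and let $(u,u')$ be a general pair of points in one
component of $\K_x$. By Lemma~\ref{l:cone} again,
\begin{equation} \label{e:pair}
T_u \not\subset T^+_{u'} \qquad \text{and} \qquad T_{u'} \not\subset T^+_u.
\end{equation}
Let $f: \PP^1 \to X$ be the normalisation of the curve containing $u$, with $u$
corresponding to $0$, and let $\alpha$ be its conormal form. As $\ev$ is smooth
at $u'$, the fibre product $\U \times_X \PP^1$ is smooth over $\PP^1$ and of
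dimension $n-1$ at the point $z:=(u',0)$. Let $Z$ be the normalisation of its
irreducible component through $z$. The projection $r: Z \to \PP^1$ is
surjective and $f$ is birational onto its image, so $Z \to \U$ is birational
onto its image. The associated marked family has $\dim Y=n$ and
$e \circ \sigma = f \circ r$.

The map $e$ is surjective. Indeed, let $y \neq \sigma(z)$ be a point of the
fibre $Y_z$. The image of the differential of $e$ at $y$ consists of the values
at $y$ of those sections of $e^*T_X|_{Y_z}$ whose value at $\sigma(z)$ lies in
$T_u$. The sections vanishing at $\sigma(z)$ give the hyperplane $T^+_y$. Now
take a section whose value at $\sigma(z)$ spans $T_u$. Its pairing with the
conormal form of $Y_z$ is a constant, which is non-zero by the first half of
\eqref{e:pair}. So its value at $y$ lies outside $T^+_y$, and the differential
is onto.

Consider now the composition
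$$
\theta: \ \sigma^*T_{Y/Z} \xrightarrow{\ de\ } r^*f^*T_X
\xrightarrow{\ r^*\alpha\ } \sO_Z .
$$
By the second half of \eqref{e:pair}, it does not vanish at $z$. Formula
\eqref{e:pic} with $k=0$ yields
$$
T_{Y/Z}(-2\sigma) \simeq q^*\sigma^*T_{Y/Z}^\vee .
$$
Thus $q^*\theta$ is a regular vector field on $Y$, tangent to the fibres of
$q$. On a general fibre it has a double zero at the marked point and no other
zero. We let $s \in H^0(Y,e^*E)$ be its image under $de$.

\para{The construction for $d=n+1$.} \label{s:projective}
We set $E:=\Sym^{n+1} T_X \otimes K_X$. Let $x \in X$ be general, and let $Z$
be an irreducible component of $\K_x$.

Let us check that $E$ is separated by rational curves. Non-zero vectors
$\eta_i \in E_x$ can be seen as non-zero forms of degree $n+1$ on
$\Omega_{X,x}$. By \S\ref{s:tangent}(\ref{t:cone}) there are infinitely many
distinct lines $T_u$ with $u \in Z$ standard. So we can find such a $u$ and a
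covector $\alpha_0$ vanishing on $T_u$ with $\eta_i(\alpha_0) \neq 0$ for all
$i$. The curve $f: \PP^1 \to X$ containing $u$ has conormal bundle
$\sO(-1)^{\oplus n-1}$, so $\alpha_0$ extends to a section of
$f^*\Omega_X \otimes \sO(1)$. Since $f^*K_X^{-1} \simeq \sO(n+1)$, the
$(n+1)$-th power of this section is the required section $\beta$ of
$f^*E^\vee$.

The marked family over $Z$ is centred at $x$. It has $\dim Y=n$, so $e$ is
surjective. By \eqref{e:centred}, the $(n+1)$-th power of the map
$A \to T_{Y/Z} \to e^*T_X$ is a map
$$
e^*K_X^{-1} \simeq A^{\otimes n+1} \longrightarrow e^*\Sym^{n+1}T_X,
$$
that is, a section $s \in H^0(Y,e^*E)$.

\para{Proof of Proposition~\ref{p:birational}.}
In both cases we have constructed a marked family of the required kind with $e$
generically finite and surjective, and a section $s$ of $e^*E$. A general fibre
of $q$ is a standard curve, on which $s$ vanishes only at the marked point. At
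any other point $y$ of this fibre, $s(y)$ determines the tangent line $T_y$,
since up to a scalar it is a generator of $T_y$ or the $(n+1)$-th power of one.

By Lemmas~\ref{l:descent} and~\ref{l:rho} we have $s=e^*s_0$ for some
$s_0 \in H^0(X,E)$. On the open set where it does not vanish, $s_0$ defines a
line subbundle of $T_X$, and the general fibres of $q$ map onto integral curves
of this subbundle.

Let $y_1$ and $y_2$ be preimages of a general point $x \in X$. They are general
points of $Y$. The fibres through them both map onto the closure $C$ of the
integral curve through $x$, and $C$ is smooth at $x$. Being free, $C$ is
represented by a single point of $\K$. The marked points of the two fibres also
agree, since each is the unique zero of $s_0$ on the normalisation of $C$. So
$q(y_1)$ and $q(y_2)$ have the same image in $\U$. As $Z \to \U$ is birational
onto its image, we get $q(y_1)=q(y_2)$. Finally $y_1=y_2$, because $C$ is
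smooth at $x$. Hence $e$ is birational. \qed

\section{Proof of the main theorem}

\para{Proof of Theorem~\ref{t:main}.}
If $n=1$, then $X \simeq \PP^1$. If $n=2$, then $X$ is a del Pezzo surface
without $(-1)$-curves, so it is $\PP^2$ or $\PP^1 \times \PP^1 \simeq \Q^2$.

Suppose that $n \geq 3$. Choose $\K$ as in \S\ref{s:setup}, and let
$e: Y \to X$ be the birational morphism of Proposition~\ref{p:birational}. By
\eqref{e:pic},
$$
e^*K_X^{-1} \simeq A^{\otimes d} \otimes q^*(e \circ \sigma)^*K_X^{-1}.
$$
If $d=n+1$, the second factor is trivial. If $d=n$, it is the pull-back of
$f^*K_X^{-1} \simeq \sO_{\PP^1}(n)$. In both cases
$e^*K_X^{-1} \simeq M^{\otimes d}$ for a line bundle $M$ on $Y$. The map $e$ is
an isomorphism over an open subset of $X$ whose complement has codimension at
least two. Since $X$ is smooth, the restriction of $M$ to this open set extends
to a line bundle $H$ on $X$, and $H^{\otimes d} \simeq K_X^{-1}$. In particular
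$H$ is ample. By Theorem~\ref{t:KO} we have $X \simeq \PP^n$ if $d=n+1$, and
$X \simeq \Q^n$ if $d=n$. \qed

\begin{remark} \label{r:compare}
We indicate what the argument owes to earlier work.

Proving that an evaluation map is birational is the central step for the
projective space in \cite{CMS02, Keb02b}. It was also Miyaoka's plan for the
quadric \cite{Miy04}, with the curves of degree $2n$ through two points. These
curves break, and the gap found in \cite{DH17} concerns the broken ones. The
curves of degree $n$ meeting a fixed one form a $\PP^1$-bundle, so this
difficulty does not arise. We have not found the vector field of
\S\ref{s:quadric} used for this problem in the literature.

Bounding the degree of a line bundle by mapping it to the trivial quotient of
$T_X$ along a standard curve, as in Step~3 of Lemma~\ref{l:cone}, is a device
of Miyaoka \cite[Lemma~3.9]{Miy04}. It is also essential in \cite{DH17}. The
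statement of Lemma~\ref{l:cone} could be deduced from \cite[Prop.13]{HM04} and
\cite[Thm.1.5]{Hwa07}; the direct proof is what makes us independent of these
results and of \cite{CMS02}.

Lemma~\ref{l:descent} is an elementary variant of the rigidity theorems of
Hwang and Mok for maps onto Fano manifolds, see \cite[Thm.1.4]{HM01},
\cite{HM03} and \cite[\S 4]{HM04}. In particular, the principle that a cover
which splits over a general minimal curve is trivial is
\cite[Lemma~4.2]{HM01}.
\end{remark}

\begin{example}
Let $\Q^n$ be defined by a non-degenerate symmetric bilinear form
$\langle \ , \ \rangle$ on $\C^{n+2}$, and let $l \subset \Q^n$ be the line
spanned by two vectors $a$ and $b$. Up to a scalar, the vector field $s_0$
obtained from \S\ref{s:quadric} is induced by the endomorphism
$$
\phi(y) = \langle b,y \rangle a - \langle a,y \rangle b .
$$
This endomorphism is skew-adjoint and $\phi^2=0$, so its flow is
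$y \mapsto y+t\phi(y)$. For general $[y] \in \Q^n$, the closure of the orbit is
the line joining $[y]$ to the only point $[\phi(y)]$ of $l$ that is orthogonal
to $y$.
\end{example}

\end{document}
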